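\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cexa}[thm]{Counterexample}

\newcommand\cC{\mathcal{C}}
\newcommand\gG{\mathbb{G}}
\newcommand\Free{\mathcal{F}}
\newcommand\MCF{\mathrm{MCF}}
\newcommand\defin[1]{\textbf{#1}}

\title{A letter-to-letter Chomsky-Sch\"utzenberger theorem\\ for multiple context-free languages of arrows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the representation theorem of Melli\`es and Zeilberger to multiple context-free grammars, in a form that erases nothing and in which only the automaton depends on the grammar.
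For every homset of a finitely generated category and all $k,r\ge1$, there are a single language $D$ of fan-out $k$ and rank $r$ and a single functor $q$, sending generators to generators, such that the identity-free languages of fan-out $k$ and rank $r$ are exactly the sets $q(D\cap R)$ with $R$ regular.
Finite numbers of parse trees are preserved.
The proof uses matroid intersection to decide which corners of a parse tree should carry letters.
We then ask how large the alphabet of $D$ must be for words over $s\ge2$ letters, if $D$ may have any fan-out and rank.
We show that $s^{3/2}$ letters are necessary and that $s^{2-1/(2k)}+s$ are sufficient.
For context-free languages this determines the optimum to within an additive term $s$.
\end{abstract}

\section*{Introduction}

In ``The categorical contours of the Chomsky-Sch\"utzenberger representation theorem'' \cite{MZ}, Melli\`es and Zeilberger proved that the context-free languages of arrows in a category $\cC$ are the sets $q(T\cap R)$, where $T$ is a $\cC$-chromatic tree contour language, $R$ is regular and $q$ is a functor.
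All three ingredients depend on the grammar.
The functor may also erase arbitrarily long stretches of a contour, so that the automaton for $R$ can do most of its work on symbols that never reach the output.

For context-free languages of words, Crespi Reghizzi and San Pietro \cite{CSP} removed both defects, using a fixed bracket language and a fixed letter-to-letter map.
For \emph{multiple} context-free languages, whose nonterminals derive tuples, the representation theorems of \cite{YKS,Den} use erasing.
These languages are graded by the length $k$ of the tuples, called the fan-out, and by the number $r$ of inputs of a rule, called the rank.

Our main result, Theorem~\ref{thm:main}, removes both defects at every level of this hierarchy and over every finitely generated category.
It characterizes the identity-free languages of fan-out $k$ and rank $r$ as those of the form
\[ L=q(D\cap R), \]
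where $q$ is fixed and letter-to-letter, and $D$ is a fixed language \emph{of the same fan-out and rank}.
The theorem of \cite{MZ} follows, with a contour language and a functor that no longer depend on the grammar (Corollary~\ref{cor:contour}).

The obstacle is that an automaton cannot see an empty corner of a parse tree, and arbitrarily many empty corners may lie between two consecutive letters.
We show that it is enough to make a bounded number of corners visible in each such stretch.
They can be chosen to hold the whole tree together, and they can be filled by moving letters a bounded distance along the contour.

Once $D$ is fixed, one can ask how small its alphabet can be.
Theorem~\ref{thm:alphabet} shows that a multiple context-free language representing all context-free languages over $s$ letters needs $s^{3/2}$ letters, and that $s^{3/2}+s$ are enough.
The upper bound extends to fan-out $k$ with exponent $2-1/(2k)$.
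It uses a language $D$ of larger fan-out, and we do not know whether its exponent is optimal when $k\ge2$.

Section~\ref{sec:mcf} introduces the grammars and their contours, Section~\ref{sec:rep} proves the representation theorem, and Section~\ref{sec:size} treats the size of the alphabet.
Each closes with an account of related work.
Section~\ref{sec:concl} records what remains open.

\section{Multiple context-free languages of arrows}\label{sec:mcf}

In this section we describe multiple context-free grammars through their corners, reduce their study to the case of words, and give a canonical way to cut a parse tree into clusters with few letters.
Throughout, $k,r\ge1$ and $\kappa=k(r+1)$.
Trees have their root at the top.

\subsection{Wirings, corners and contours}

\begin{defi}
A \defin{wired species} consists of finitely many colors $X$, each with a \defin{fan-out} $|X|\ge1$, and finitely many nodes $x:X_1,\dots,X_n\to X$.
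Each node has a \defin{wiring}: a list of $|X|$ possibly empty strings of variables, in which each variable $\xi_{ij}$ ($1\le i\le n$, $1\le j\le|X_i|$) occurs exactly once.
The \defin{corners} of $x$ are the places before, between and after the variables, so that a string of $t$ variables has $t+1$ corners.
\end{defi}

The output and the inputs of a node are its \defin{ports}.
A port of color $Y$ has $2|Y|$ \defin{strands}, namely the beginning $Y_j^u$ and the end $Y_j^d$ of each component.
A corner runs from the beginning of an output component, or the end of the variable on its left, to the beginning of the variable on its right, or the end of the output component.
Each strand of a port thus meets exactly one corner of the node.
The \defin{contour graph} has the symbols $Y_j^u,Y_j^d$ as vertices and the corners as edges.
We write $\Free\gG$ for the free category on a graph $\gG$.

Wirings compose by substitution.
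A well-colored tree of nodes, possibly with open inputs, therefore has a wiring, whose corners are paths in the contour graph called its \defin{sectors}.
A closed tree with root of fan-out $1$ has a single sector, its \defin{contour}.
The contour passes exactly once through each corner of each node and through each strand of each edge, including the root edge.

\begin{defi}
A \defin{grammar} over a category $\cC$ consists of a wired species, a start color $S$ of fan-out $1$, and a functor from the free category on the contour graph to $\cC$.
Colors and nodes are also called nonterminals and rules.
A \defin{parse tree} is a closed tree with root $S$, its \defin{yield} is the image of its contour, and the language of the grammar is the set of yields.
The set of contours is the \defin{contour language}.
It is \defin{$\cC$-chromatic} if each color is determined by the list of objects assigned to its strands.
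\end{defi}

We write $\MCF_{k,r}(\cC)$ for the languages of grammars whose colors have fan-out at most $k$ and whose rules have at most $r$ inputs.
Such a rule has at most $\kappa$ corners and $2\kappa$ strands.
These are the multiple categorical grammars of \cite{MZ} that delete no component, and deletion can be eliminated without increasing fan-out or rank by the construction of \cite[Lemma~2.2]{SMFK}.
By binarization, $\MCF_{1,2}(\cC)$ is the class of context-free languages of arrows.

\subsection{Reduction to words}

An automaton over a finite graph $\gG$ is a finite graph mapping to $\gG$, with one initial and one accepting vertex.
This is the notion of \cite{MZ} for the category $\Free\gG$.

\begin{prop}\label{prop:words}
Let $\gG$ be a finite graph.
\begin{enumerate}
\item The classes $\MCF_{k,r}$ are closed under functorial images. If $\gG$ generates $\cC$, every grammar over $\cC$ is the image of a grammar over $\Free\gG$ with the same species.
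\item A grammar and an automaton over $\Free\gG$ have an \emph{intersection grammar} of no greater fan-out or rank. Its parse trees are the pairs of a parse tree and an accepting run on its yield.
\item A set of paths from $A$ to $B$ belongs to $\MCF_{k,r}(\Free\gG)$ iff it belongs to $\MCF_{k,r}$ as a set of words. If it contains no empty path, it is regular over $\gG$ iff it is regular as a set of words.
\end{enumerate}
\end{prop}
\begin{proof}
For (1), compose functors, or choose a path representing the image of each corner.
For (2), attach a state to every strand of a color and a run to every corner of a rule.
Applying this construction to a word grammar, with $\gG$ itself as the automaton, gives the first part of (3).
For the second part, take the product of a word automaton with $\gG$ and add fresh initial and accepting vertices.
This preserves the number of runs on each nonempty path from $A$ to $B$.
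\end{proof}

\subsection{Cutting a parse tree into clusters}

A unary node with the identity wiring has one corner for each strand of its color, so we may speak of it \emph{writing} a letter on a strand.
Call a word grammar \defin{normalized} if rules with two or more inputs carry no letters and all other rules carry at most one.
Moving letters onto chains of new identity-wired nodes normalizes any grammar, keeping the bounds $k,r$ and the number of parse trees of each word.
Each position of a yield is \emph{owned} by the node that writes it.

\begin{lem}\label{lem:clusters}
Let $\tau$ be a parse tree of a normalized grammar of rank at most $r$, with yield of length $N\ge m$.
Call the positions $m,2m,\dots$ \emph{anchors}.
There is exactly one way to cut edges of $\tau$ so that each component, or \defin{cluster}, is of one of two kinds:
\begin{enumerate}
\item[(a)] it owns exactly one anchor and has at most one input, which if present is attached directly to the owner of the anchor;
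\item[(b)] it owns no anchor and has at least two inputs, all attached directly to one node.
\end{enumerate}
There are fewer than $2N/m$ clusters.
Each has at most $r$ inputs, and fewer than $2m$ letters in each sector.
The sets of anchors below the edges of the tree of clusters are nonempty and distinct, and any two are nested or disjoint.
\end{lem}
\begin{proof}
Call a node essential if it owns an anchor or has two children whose subtrees own anchors.
Cut the edges from each essential node to those of its children whose subtrees own anchors.
A component then consists of a descending path ending at an essential node, with anchor-free subtrees attached.
A node with a letter has at most one child, so the component is of kind (a) or (b).

Conversely, in any cutting of the required form the leaf clusters are of kind (a), so every cut edge has an anchor below it.
The nodes named in (a) and (b) are then exactly the essential ones, and the cuts are those just described.

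There are fewer clusters of kind (b) than leaf clusters, which gives the count.
A sector covers an interval with at most one anchor, which gives its length.
Finally, the set of anchors grows strictly on passing upwards through a cluster of either kind.
\end{proof}

\subsection{Related work}

Multiple context-free grammars are due to Seki, Matsumura, Fujii and Kasami \cite{SMFK}.
Corners, sectors, contour languages and chromaticity are taken from \cite{MZ}, where they are developed for fan-out one.
Proposition~\ref{prop:words}(2) is the construction of Bar-Hillel, Perles and Shamir \cite{BPS}.
Earnshaw and Rom\'an \cite{ER} extend contours in another direction, to string diagrams.

\section{The representation theorem}\label{sec:rep}

We first choose the corners that will carry letters (\S\ref{sec:plan}) and move the letters there (\S\ref{sec:move}).
We then use them to carry the names of rules in a fixed language (\S\ref{sec:fixed}).
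Until \S\ref{sec:theorem}, $G$ is a normalized grammar of fan-out at most $k$ and rank at most $r$, over an alphabet $\Sigma$ of $s$ letters, that does not generate the empty word.

\subsection{Choosing the visible corners}\label{sec:plan}

Regard the clusters of Lemma~\ref{lem:clusters} as nodes, and their sectors as corners.
The \defin{skeleton} of $\tau$ is the resulting tree, with each node labelled only by its wiring and by the corner containing its anchor, if any.
Split the contour of the skeleton immediately after every anchored corner except the last.
We call the resulting factors \defin{cells}, and the strands between them \defin{boundaries}.
The $i$th cell contains the $i$th anchor and no other.

We say that a set of corners of a node \emph{connects the ports} if it forms a connected graph on the ports, each corner joining the port where it begins to the port where it ends.

\begin{defi}
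A \defin{plan} for a skeleton is a set of \defin{visible} corners, together with one strand of each edge, called its \defin{gate}, such that:
\begin{enumerate}
\item the visible corners of each node connect its ports;
\item every corner meeting a gate is visible, and the gate of the root edge is the beginning of the contour;
\item each cell has at most $23$ visible corners, among them its anchored corner.
\end{enumerate}
\end{defi}

We use Edmonds' theorem \cite{Edm}: for two matroids on a finite set $E$ with rank functions $r_1,r_2$, the largest common independent set has size $\min_{X\subseteq E}\bigl(r_1(E\setminus X)+r_2(X)\bigr)$.

\begin{lem}\label{lem:plan}
Every skeleton has a plan.
\end{lem}
\begin{proof}
Let $\Gamma$ be the multigraph whose $v$ vertices are the edges of the skeleton, including the root edge, and whose set $E$ of links is the set of corners.
The contour is a walk using each link once, so $\Gamma$ is connected.

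We claim that deleting the corners of $j\ge1$ cells leaves at most $5j+1$ components.
The remaining corners form at most $j+1$ walks, so it is enough to show that at most $4j$ vertices $e$ meet none of them.
Every strand of such an $e$ is an end of a deleted corner.
An end of a corner in the $i$th cell is preceded by $i-1$ or $i$ anchors, so these counts take at most $2j$ values.
The set of anchors below $e$ is therefore a union of some of the at most $2j-1$ intervals between consecutive values.
By Lemma~\ref{lem:clusters}, these sets are nonempty, distinct, and pairwise nested or disjoint.
Such a family on $n$ points has at most $2n-1$ members, which proves the claim.

Let $r_1$ be the rank function of the graphic matroid of $\Gamma$.
Let $r_2$ be that of the partition matroid allowing five corners from each cell.
Given $X\subseteq E$, suppose that $j$ cells contain at least five elements of $X$, and that $i$ elements of $X$ lie in the other cells.
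Then $r_2(X)=5j+i$, and the claim gives $r_1(E\setminus X)\ge v-1-5j-i$.
So $\Gamma$ has a spanning tree with at most five corners in each cell.

Add to this spanning tree the anchored corners and the first corner of the contour.
Declare visible all these corners and their immediate neighbors along the contour.
A cell then has at most $3\cdot7+2=23$ visible corners.
For each edge other than the root edge, take as gate a strand met by a corner of the spanning tree.
The two corners meeting it are consecutive, so both are visible.
Finally, a path in $\Gamma$ that leaves a node through a port can return only through that port.
Hence the simple path in the spanning tree between two ports of a node uses only corners of that node, which proves condition (1).
\end{proof}

To preserve parse trees we need a canonical plan.
Encode a plan by adding to the label of each node its visible corners, and the gates and boundaries among its strands.
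The possible labels form a finite set depending only on $k$ and $r$.
Order this set, and compare plans at the first node in preorder where they differ.
The successor relation of the contour is definable in monadic second-order logic on labelled trees.
So are the cells, the property of being a plan, and the property of being the least plan.
Every definable set of finite trees is recognized by a deterministic bottom-up tree automaton \cite{TW}.
We fix such an automaton $\mathbb A$, which accepts a labelled skeleton exactly when it carries its least plan and its true boundaries.

\subsection{Moving the letters}\label{sec:move}

\begin{prop}\label{prop:move}
There is a constant $C$, depending on $G$, with the following property.
For every $b\ge1$, with $m=23b$, there is a grammar $H$ of fan-out at most $k$ and rank at most $r$, with a set of start symbols, a gate among the strands of each nonterminal, and a multiplicity $\mu(\rho)\in\{1,2,\dots,\infty\}$ for each rule, such that:
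\begin{enumerate}
\item $H$ has at most $C(s+1)^{8\kappa m}$ rules;
\item the nonempty corners of each rule connect its ports, include every corner meeting a gate, and carry at least $b$ letters each, and the gate of a start symbol is its beginning;
\item $H$ generates no word shorter than $m$, and every other word has as many parse trees in $G$ as in $H$, a tree of $H$ being counted with the product of the multiplicities of its nodes.
\end{enumerate}
\end{prop}
\begin{proof}
Take a parse tree $\tau$ of $G$ with yield $w$ of length at least $m$, and give its skeleton the least plan.
Redistribute $w$ over the corners of the skeleton, in order, as follows.
Each cell receives $m$ letters, except that the last receives all remaining letters.
Within a cell, an invisible corner receives none, a visible unanchored corner receives $b$, and the anchored corner receives the rest, which is at least $m-22b=b$.

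At a given strand, let $P$ and $P'$ be the prefixes of $w$ written before it in the old and new distributions.
Its \emph{residue} is $|P|\bmod m$, and its \emph{offset} is $P^{-1}P'$ in the free group on $\Sigma$.
For a strand of the $i$th cell, both $|P|$ and $|P'|$ lie in $[(i-1)m,(i+1)m)$.
So an offset is a word of length less than $2m$, or the inverse of one.
If a corner has old word $u$ and new word $u'$, and offsets $g,g'$ at its beginning and end, then
\begin{equation}\label{eq:offset}
u'=g^{-1}ug'.
\end{equation}

We build $H$ to describe exactly these decorated trees.
A nonterminal consists of a nonterminal of $G$, a gate, a set of boundary strands, a state of $\mathbb A$, and, for every strand, a residue and an offset of the size above.
It is a start symbol if it lies over $S$, its state is accepting, its first residue is $0$, and both its offsets are trivial.
A candidate rule consists of nonterminals at the ports, a wiring with at most $r$ inputs, and a word $u'$ for each corner.
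A \emph{witness} for it is a tree of $G$ with the underlying ports and the same wiring, such that:
\begin{enumerate}
\item[(i)] the residue increases along each sector by its number of letters, modulo $m$, and the tree is of kind (a) or (b) when the letters that bring the residue to $0$ are taken as anchors;
\item[(ii)] the states follow the transition of $\mathbb A$, taking the nonempty corners of the rule as visible;
\item[(iii)] equation \eqref{eq:offset} holds at each corner, each nonempty unanchored corner has $b$ letters, and at a boundary of residue $i$ the offset is the inverse of a word of length $i$.
\end{enumerate}
The rules of $H$ are the candidates that have a witness, and $\mu(\rho)$ is the number of witnesses.

We have associated with $\tau$ a parse tree of $H$ with a witness at each node.
Conversely, given such a tree, compose its witnesses to a parse tree $\tau$ of $G$.
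By (i) and Lemma~\ref{lem:clusters}, the residues are correct and the witnesses are the clusters of $\tau$.
By (ii), the plan, the boundaries and the states are those of $\tau$.
Multiplying \eqref{eq:offset} along the contour shows that the two yields agree and that every offset equals $P^{-1}P'$.
The rest of (iii) determines $|P'|$ at the boundaries, and then at every strand.
The two constructions are therefore inverse, which proves (3).
After discarding rules and nonterminals that occur in no parse tree, (2) follows from the definition of a plan.

Apart from a number of choices independent of $m$, a rule is determined by at most $2\kappa$ offsets, $\kappa$ old words and $2\kappa$ residues.
Each offset or old word has at most $(s+1)^{2m}$ values, and each residue at most $(s+1)^m$.
This proves (1).
\end{proof}

\subsection{A language independent of the grammar}\label{sec:fixed}

A \defin{shape} is a wiring of fan-out at most $k$ and rank at most $r$, with a gate at each port and a set of visible corners that connects the ports and includes the corners meeting gates.
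There are finitely many shapes, and each rule of $H$ has one.
Shapes form a wired species, in which the color of a port is its fan-out together with its gate.
The start color has fan-out $1$ and its gate at the beginning.

Fix a set $\Lambda$ of $2(s+1)^{920\kappa}$ digits.
Let the set of labels $\Theta$ consist of the digits, three symbols $\langle$, $\rangle$, $\bullet$, and a name for every visible corner of every shape.
We define a grammar over $\Sigma\times\Theta$.
It constrains only labels: wherever it writes a label, the letter of $\Sigma$ is arbitrary.

Start from a tree of shapes, in which each node $x$ writes the name of each visible corner in that corner.
Call a strand of $x$ \emph{active} if it meets a visible corner of $x$.
On each port of $x$ insert a chain of identity-wired nodes.
From $x$ outwards, the chain consists of:
\begin{enumerate}
\item any number of nodes that each write $\bullet$ on a single active strand, the strands being taken in a fixed order;
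\item any number of nodes that each write one digit, the same on all active strands;
\item one node that writes $\langle$ on each active strand where a corner of $x$ begins, and $\rangle$ on each where a corner of $x$ ends.
\end{enumerate}
These chains form regular sets, so finitely many auxiliary nonterminals generate them unambiguously.
Using a fresh start symbol, add unambiguous rules for the nonempty words labelled only by $\bullet$.
Let $D$ be the resulting language.
It lies in $\MCF_{k,r}$ and depends only on $\Sigma$, $k$ and $r$.

The word obtained from a tree of shapes is a concatenation of \defin{tokens}, one for each visible corner, in contour order.
If the corner $c$ runs from port $e$ to port $e'$ of its node, its token is labelled
\[ \langle\ z_e^{\mathrm{rev}}\,\bullet^i\,c\,\bullet^j\,z_{e'}\ \rangle, \]
where $z_e$ is the sequence of digits in the chain that this node has on port $e$.

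\begin{prop}\label{prop:code}
The language of $G$ is the projection to $\Sigma^*$ of $D\cap R$, for a strictly locally testable language $R$.
If each word has finitely many parse trees in $G$, then $R$ has an automaton for which the projected intersection grammar has the same number of parse trees as $G$ on every word.
\end{prop}
\begin{proof}
Choose $\ell\ge1$ with $2^\ell\ge C$, and apply Proposition~\ref{prop:move} with $b=2\ell+3$.
Since $m\le115\ell$, the grammar $H$ has at most $|\Lambda|^\ell$ rules.
Give them distinct codes $z_\rho\in\Lambda^\ell$.
For a corner $c$ of $\rho$ carrying a nonempty word $u$, let $\gamma(c)$ be the word $u$ labelled by
\[ \langle\ z_\rho^{\mathrm{rev}}\,\bar c\,\bullet^{|u|-b}\,z_\rho\ \rangle, \]
where $\bar c$ is the corresponding corner of the shape of $\rho$.
Let $R$ contain the words $\gamma(c_1)\cdots\gamma(c_n)$, $n\ge1$, such that
\begin{itemize}
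\item $c_1$ begins at the gate of a start symbol, and
\item each $c_i$ that ends at the gate of a nonterminal is followed by a corner that begins at the gate of that same nonterminal.
\end{itemize}
Add to $R$ the words of $G$ shorter than $m$, labelled by $\bullet$.
The words $\gamma(c)$ are distinct, of bounded length, and delimited by their brackets.
Membership in $R$ can therefore be checked on prefixes, suffixes and factors of bounded length.

A parse tree of $H$ gives a word of $D\cap R$ over its yield: use the shapes of its rules, and put the code of each rule on all its ports.
Conversely, take a tree of shapes with chains whose word lies in $R$.
The brackets identify its tokens with the factors $\gamma(c_i)$, so every visible corner is assigned a rule having the shape of its node.
Two visible corners of a node that share a port display the same code, so they are assigned the same rule.
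Since the visible corners connect the ports, each node receives a single rule.
On an internal edge, the two corners meeting the gate are visible and consecutive, so the second condition on $R$ makes the two rules agree on the nonterminal of that edge.
The first condition puts a start symbol at the root.
We obtain a parse tree of $H$ whose yield is the projection of the given word.

These two constructions are inverse.
For the last assertion, observe that all multiplicities are then finite.
Start from the unambiguous automaton that reads one $\gamma(c)$ at a time.
Give it $\mu(\rho)$ parallel paths for the corner of $\rho$ that meets the output gate, and give each short word as many runs as it has parse trees in $G$.
Now apply Propositions~\ref{prop:words}(2) and~\ref{prop:move}(3).
\end{proof}

\subsection{Representation theorem}\label{sec:theorem}

Let $\cC$ be generated by a finite graph $\gG$ with edge set $\Sigma$.
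Write $\gG\times\Theta$ for the graph with the same vertices and one copy of each edge for each label, and let $q:\Free(\gG\times\Theta)\to\cC$ forget the labels.
This functor sends generators to generators.
When $\cC=\Free\gG$, it is finitary and has unique lifting of factorizations, so it is itself a bare automaton in the sense of \cite{MZ}.

\begin{thm}\label{thm:main}
Let $\cC$ be generated by a finite graph $\gG$, let $A,B$ be objects, and let $k,r\ge1$.
There are a finite set $\Theta$ and a language $D\in\MCF_{k,r}(\Free(\gG\times\Theta))$ such that, for every $L\subseteq\cC(A,B)$ containing no identity arrow,
\[ L\in\MCF_{k,r}(\cC)\iff L=q(D\cap R)\text{ for some regular language }R. \]
One may take $R$ strictly locally testable.
If $L$ is given by a grammar of fan-out at most $k$ and rank at most $r$ with finitely many parse trees for each arrow, the automaton can be chosen so that the image of the intersection grammar has the same number of parse trees for each arrow.
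\end{thm}
\begin{proof}
Restrict the language $D$ of \S\ref{sec:fixed} to paths from $A$ to $B$.
Given a grammar for $L$, lift it to $\Free\gG$ and regard it as a word grammar.
It does not generate the empty word.
Normalize it, apply Proposition~\ref{prop:code}, and restrict $R$ to paths from $A$ to $B$, which is a local condition.
Proposition~\ref{prop:words} justifies these passages between paths and words, and gives the converse implication.
\end{proof}

In particular, $q$ is injective on $D\cap R$ when the given grammar is unambiguous.
We can also return to contours.

\begin{cor}\label{cor:contour}
Under the same hypotheses, there are a single $\cC$-chromatic contour language $T$, of fan-out at most $k$ and rank at most $r$, and a single functor $q'$, such that the members of $\MCF_{k,r}(\cC)$ in $\cC(A,B)$ are exactly the sets $q'(T\cap R')$ with $R'$ regular.
\end{cor}
\begin{proof}
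Take the grammar for $D$, adding a start rule for the identity if $A=B$.
Identify colors that have the same list of objects.
Let $T$ be the contour language of the quotient species, and $e$ the induced functor to $\Free(\gG\times\Theta)$.
As in \cite{MZ}, the quotient map of contour graphs is an automaton.
A contour crosses every edge of its tree, so the language $R_0$ of this automaton selects from $T$ exactly the contours of the original parse trees.
Put $q'=q\circ e$ and $R'=R_0\cap e^{-1}(R)$.
Here $R$ represents the nonempty paths of the lifted language, and the empty path is added to $R$ if that language contains it.
The converse follows from Proposition~\ref{prop:words}.
\end{proof}

Every grammar takes values in a finitely generated subcategory, so the case $k=1$, $r=2$ implies the representation theorem of \cite{MZ}.
The functor $e$ does erase some corners, but only the fixed automaton for $R_0$ examines them.

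\begin{rem}
The wirings of $H$ are composites of wirings of $G$, and $D$ adds only identity wirings.
By restricting the shapes, Theorem~\ref{thm:main} therefore holds within any class of wirings that contains the identities and is closed under composition, such as the well-nested ones.
The bound on the rank cannot be dropped for $k\ge2$, since rank then induces an infinite hierarchy at fixed fan-out \cite{RS}.
\end{rem}

The theorem does not extend to the \emph{parallel} grammars also considered in \cite{MZ}, in which a variable may be repeated.

\begin{cexa}
Let $D$ have a parallel grammar of fan-out $1$ in which no variable occurs more than $n$ times in a rule.
Every homomorphic image of $D\cap R$ has such a grammar too, obtained by annotating nonterminals with elements of a finite monoid recognizing $R$.
For a prime $p>n$, the language $\{a^{p^i}\mid i\ge0\}$ has a parallel grammar of fan-out and rank $1$, but none with this bound on repetitions.
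Indeed, a smallest parse tree of a long word would repeat a nonterminal along a path of undeleted inputs.
The context in between acts on lengths by $x\mapsto\alpha x+\beta$, where $\alpha$ is a product of integers between $1$ and $n$, and by minimality it increases the length.
Pumping gives an increasing sequence of powers of $p$ whose successive ratios tend to $\alpha$.
Then $p$ divides $\alpha$, which is impossible.
\end{cexa}

\subsection{Related work}

The original theorem is in \cite{CS}.
Stanley \cite{Sta} made its alphabet independent of the grammar, while Berstel and Boasson \cite{BB} and Okhotin \cite{Okh} made its homomorphism non-erasing.
The closest result to ours is that of Crespi Reghizzi and San Pietro \cite{CSP}, who achieve both with a strictly locally testable $R$.
It corresponds to the case $k=1$, $r=2$ of Theorem~\ref{thm:main} for words, without the assertion about parse trees but with a language of brackets as $D$.
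The idea of spelling the name of a rule along a long block of terminals comes from their work.
Erasing representations are known for multiple context-free languages \cite{YKS,Den} and for yields of simple context-free tree grammars \cite{Kan}.
Our $D$ is not one of the multiple Dyck languages of \cite{YKS,Den}.

Proposition~\ref{prop:move} is related to lexicalization \cite{EMM}, which puts a letter in every rule, and to the apex form of graph grammars \cite{EHL}.
Recording a delay as an element of a free group is a standard device from the theory of transducers.

\section{The size of the alphabet}\label{sec:size}

Let $\Sigma$ have $s\ge2$ letters.
Say that $D\subseteq\Delta^*$, with a map $h:\Delta\to\Sigma$, \defin{represents} a class if every language $L\subseteq\Sigma^+$ in the class is $h(D\cap R)$ for some regular $R$.
For fixed $k,r$, the alphabet in Theorem~\ref{thm:main} is polynomial in $s$.
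We now allow $D$ to be any multiple context-free language, and bound $|\Delta|$ from both sides.

\subsection{A lower bound}

\begin{prop}\label{prop:lower}
If a multiple context-free language $D\subseteq\Delta^*$ represents $\MCF_{1,1}(\Sigma^*)$, then $|\Delta|\ge s^{3/2}$.
\end{prop}
\begin{proof}
Fix a normalized grammar for $D$; in this proof $\kappa$ refers to that grammar, and logarithms are binary.
Fix $m,p\ge1$, and put $t=\lceil2p\log s\rceil+2$.
There is a relation $E\subseteq\Sigma^p\times\Sigma^p$ that contains at least half of all pairs but no product of two sets of size $t$.
Indeed, a uniformly random relation has the first property with probability at least $1/2$, and fails the second with probability at most $s^{2pt}2^{-t^2}<1/2$.
Consider the linear language
\[ L=\{u_1\cdots u_n\,v_n\cdots v_1\mid n\ge1,\ (u_i,v_i)\in E\text{ for all }i\}. \]
Write $L=h(D\cap R)$, where $R$ has a deterministic automaton with $Q$ states.

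Let $N=2pn\ge m$.
For each of the at least $s^N2^{-n}$ words of $L$ of length $N$, choose a preimage in $D\cap R$ and a parse tree of it, cut as in Lemma~\ref{lem:clusters}.
Record the state of the automaton after $N/2$ letters.
Record also the tree of clusters, with the nonterminals at their ports, their wirings and the lengths of their sectors.
There are at most $Q(Km^\kappa)^{2N/m}$ records, where $K$ depends only on the grammar for $D$.
Let $Z$ be a largest set of chosen preimages with a common record.
This record determines which cluster owns each position.

Color each cluster \emph{left} or \emph{right}.
Call a position \emph{free} if the half of the word containing it agrees with the color of its cluster, and \emph{fixed} otherwise.
Let $f$ be the number of fixed positions, and let $a_i,b_i$ be the numbers of free positions in $u_i,v_i$.
Some subset $Z'\subseteq Z$ of size at least $|Z|/|\Delta|^f$ is constant on the fixed positions.

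For $y,y'\in Z'$, consider the left half of $y$ followed by the right half of $y'$.
This word lies in $R$, because the middle states agree.
It lies in $D$, because it is the yield of the tree that takes its left clusters from $y$ and its right clusters from $y'$.
So if $U_i$ and $V_i$ are the sets of values of $u_i$ and $v_i$ on $h(Z')$, then $U_i\times V_i\subseteq E$.
One of these sets has fewer than $t$ elements, whence $|U_i||V_i|\le t\,s^{\max(a_i,b_i)}$.
As $h$ is injective on $Z'$, we obtain
\[ N\log s-n\le\log Q+\frac{2N}{m}\log(Km^\kappa)+f\log|\Delta|+n\log t+\sum_{i=1}^n\max(a_i,b_i)\log s. \]

Average over independent uniform colorings.
The mean of $f$ is $N/2$.
A cluster has fewer than $2\kappa m$ letters, so $a_i$ and $b_i$ have mean $p/2$ and variance at most $\kappa mp/2$.
The mean of their maximum is therefore at most $p/2+\sqrt{2\kappa mp}$.
Divide by $N$, and let first $n$, then $p$, then $m$ tend to infinity.
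This leaves $\log s\le\frac12\log|\Delta|+\frac14\log s$, as required.
\end{proof}

\subsection{Sharing out the letters of a parse tree}

In \S\ref{sec:fixed} every token carried the name of its whole rule.
To save labels, we now divide the checking of a rule among its corners, and show each corner only the letters it needs.

Put $d=2k$ and $\theta=1-1/d$, and consider a parse tree of a normalized grammar of fan-out at most $k$ and rank at most $r$.
A \defin{piece} is a connected set of nodes with at most one input, so it has at most $d$ sectors.
A \defin{part} is either a piece or a single node with several inputs, which has no letters.
The \defin{type} of a part consists of its wiring and the nonterminals at its ports.
Put $K_0=2r+3$.

\begin{lem}\label{lem:parts}
For every $p\ge1$, a piece with $z$ letters can be partitioned into at most $K_0(1+z/p)$ parts, each with at most $dp$ letters.
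\end{lem}
\begin{proof}
List the letters sector by sector.
Mark the owner of every $p$th letter and the node carrying the input, if any, and close under least common ancestors.
At most $2(1+z/p)$ nodes are marked, and each is a part.
Removing them leaves at most $r$ components per marked node, and one more at the top.
Each component has at most one input, and fewer than $p$ letters in each sector.
\end{proof}

\begin{lem}\label{lem:groups}
A parse tree with more than $M\ge1$ letters can be partitioned into \defin{groups}, arranged in a tree with at most $r+2$ children per node, so that each group together with its descendants forms a piece.
Each group is a union of at most $r+4$ parts, and has between $M/(2K_0)$ and $(d+r+2)M$ letters.
\end{lem}
\begin{proof}
We treat any piece with $z>M$ letters, by induction.
By Lemma~\ref{lem:parts} and averaging, it contains a piece with between $M/(2K_0)$ and $dM$ letters.
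Remove this piece.
If the component above it has two inputs, remove also their least common ancestor.
At most $r+2$ pieces remain.
The top group consists of what was removed, together with the remaining pieces that have at most $M$ letters.
The other pieces give its children.
\end{proof}

A group acts as a rule.
It assembles the sectors of its piece from the sectors of its children's pieces, by a wiring of fan-out at most $d$ and rank at most $r+2$.
This wiring has at most $\kappa'=d(r+3)$ corners, which hold the letters of the group.
Each sector of a part of the group lies within one corner.
Given an assignment of parts to corners, the \defin{load} of a corner $c$ is the number of letters outside $c$ that belong to parts assigned to $c$.

\begin{lem}\label{lem:assign}
Suppose a group is partitioned into parts with at most $z$ letters each, and let $a_c$ be the number of letters in its corner $c$.
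There is an assignment in which every corner $c$ has load at most $\theta a_c+\kappa'z$.
\end{lem}
\begin{proof}
First assign the parts fractionally.
A part whose letters all lie in one corner can be assigned at no cost.
Any other part has its letters in at most $d$ corners, in proportions $x_1,\dots,x_d<1$ with sum $1$.
By convexity,
\[ X=\sum_{j=1}^d\frac{x_j}{1-x_j}\ \ge\ \frac{d}{d-1}=\frac1\theta. \]
Assign the fraction $x_j/((1-x_j)X)$ of the part to the $j$th corner.
Per letter of the part, this adds $x_j/X\le\theta x_j$ to the load of that corner.
So the polytope of fractional assignments with all loads at most $\theta a_c$ is nonempty.

Besides nonnegativity, this polytope has one equation for each part and at most $\kappa'$ inequalities.
At a vertex, at most $\kappa'$ parts are therefore split between corners.
Assign these parts arbitrarily.
\end{proof}

\subsection{A representation over a small alphabet}

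\begin{prop}\label{prop:upper}
For every integer $\lambda>s^{1-1/(2k)}$, some multiple context-free language over $\Sigma\times\{0,\dots,\lambda-1\}$ represents $\MCF_{k,r}(\Sigma^*)$ under the first projection.
\end{prop}
\begin{proof}
Choose $0<\varepsilon<1/d$ and $b\ge1$ with $\lambda^b-2\ge s^{b(\theta+\varepsilon)}$.
Put $K_1=\kappa'd+2d+3\kappa'+2$, and choose an integer $W$ with
\begin{equation}\label{eq:W}
\frac{\varepsilon W}{2K_0\kappa'}\ge K_1+\frac{3\kappa'K_1}{\varepsilon}.
\end{equation}
Put $J=K_0\bigl(r+4+(d+r+2)W\bigr)$.
None of these constants depends on a grammar.

\emph{The language $D$.}
A \emph{block} is a word of $b$ labels other than $0^b$ and $1^b$, and a \emph{field} is a sequence of blocks.
A \emph{token} is now a word labelled by a single $1$, then fields separated by $1^b$, then $0^b$.
A concatenation of tokens and of letters labelled $0$ can be parsed in only one way, from left to right.

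A \emph{format} specifies the following data:
\begin{itemize}
\item a wiring of fan-out at most $d$ and rank at most $r+2$, and whether it is at the root;
\item for each corner $c$, a number $n_c\le(d+r+2)WJ$ of \emph{full rows};
\item a set of \emph{active} corners, one of which is the \emph{hub};
\item for each active corner $c$, a set of $Q_c$ full rows that it \emph{requests}, where
\begin{equation}\label{eq:capacity}
Q_c+3\kappa'\le(\theta+\varepsilon)n_c.
\end{equation}
\end{itemize}
There are finitely many formats.

A word of $D$ is obtained from a tree of formats as follows.
At each node, choose a number $t\ge1$ of columns and a \emph{message} of $t$ bits, one for each column.
Each corner $c$ contains $n_c$ full rows, with $b$ letters in each column, followed by one \emph{partial row}, with at most $b$ letters in each column.
If $c$ is active, its full rows are labelled in each column by $n_c$ blocks.
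These encode, by a fixed injection, the message bit and the letters in that column of the requested rows and of all partial rows.
Such an injection exists because \eqref{eq:capacity} gives
\[ 2s^{bQ_c}(s+1)^{b\kappa'}\le s^{b(Q_c+3\kappa')}\le(\lambda^b-2)^{n_c}. \]
All other rows are labelled $0$.

The full rows of an active corner form the last field of a token, whose first field is a fixed name for the format and the corner.
The token of the hub has in addition one \emph{link field} for each port, except the output of the root.
The two link fields belonging to an edge of the tree must have equal labels.
The letters of a token outside its rows are arbitrary, and we call them \emph{private}.
Finally, $D$ also contains all nonempty words labelled only by $0$.

This language is multiple context-free.
The rows of a node are generated together, column by column, by a nonterminal with one component for each row.
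A pair of link fields is generated by a nonterminal of fan-out $2$.
A proper subtree is generated with one of its components cut in two, at the place where its parent will insert its output link field.

\emph{The regular language.}
Let $G$ be a normalized grammar for $L$.
Take $t$ large, and put $p=Jtb$ and $M=Wp$.
Split a parse tree with more than $M$ letters into groups.
By Lemma~\ref{lem:parts}, each group splits into at most $J$ parts with at most $dp$ letters each.
The message of a group will list:
\begin{itemize}
\item the types of its parts and of its children's pieces, and how these fit together;
\item the lengths of the sectors of its parts, and an assignment of the parts to active corners;
\item the private letters of each of its tokens.
\end{itemize}
A link field will carry a fixed name for the type of the piece below its edge.
For fixed $G$, there are boundedly many private letters and the message needs $O(\log t)$ bits.
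We choose $t$ so that the message fits and each token has at most $tb$ private letters.

From a token one can read its format, the message, its own rows, the requested rows and all partial rows.
With the private letters listed in the message, these determine the length of every corner.
Call a token with $t$ columns \emph{valid} if:
\begin{enumerate}
\item its message is well formed and agrees with the format, with these lengths, and with the token's own private letters;
\item for each part assigned to it, all letters of the part can be read in this way, and they form the sector words of some tree of $G$ of the announced type;
\item in the case of a hub, its link fields name the types given by the message, and at the root the assembled type is that of a parse tree.
\end{enumerate}
There are finitely many valid tokens.
Let $R$ consist of the concatenations of valid tokens and letters labelled $0$ that contain at least one token, together with the words of $L$ of length at most $M$, labelled by $0$.

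Suppose that the word of a tree of formats lies in $R$.
By unique parsing, all its tokens are valid.
The tokens of a node read the same message, and between them they verify all its private letters and all its parts.
The link fields make the types agree along each edge.
The trees of $G$ supplied by (2) therefore compose to a parse tree whose yield is the projection of the word.
So the projection of $D\cap R$ is contained in $L$.

\emph{The capacity bound.}
For the reverse inclusion, it remains to find for each group a format satisfying \eqref{eq:capacity}.
Let an active corner $c$ request the full rows outside $c$ that meet its assigned parts, and let $l_c$ be its load.
These parts have at most $dJ$ sectors with letters, so $Q_c\le l_c/(tb)+2dJ$.
Using as many full rows as fit gives $n_c\ge a_c/(tb)-2$.
Since $p=Jtb$ and $\theta+\varepsilon<1$, condition \eqref{eq:capacity} follows from
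\begin{equation}\label{eq:load}
l_c+(2d+3\kappa'+2)p\le(\theta+\varepsilon)a_c.
\end{equation}
Start from the assignment of Lemma~\ref{lem:assign}, in which $l_c\le\theta a_c+\kappa'dp$.
Declare $c$ active when $\varepsilon a_c\ge K_1p$.
Then \eqref{eq:load} holds at every active corner.
The parts assigned to an inactive corner have at most $a_c+l_c\le3K_1p/\varepsilon$ letters in total.
Reassign all such parts to a longest corner, and make it the hub.
That corner has at least $Wp/(2K_0\kappa')$ letters.
By \eqref{eq:W}, it is active and still satisfies \eqref{eq:load}.
\end{proof}

Taking $\lambda=\lfloor s^{1-1/(2k)}\rfloor+1$, which is at most $s$, and combining Propositions~\ref{prop:lower} and~\ref{prop:upper}, we obtain the following.

\begin{thm}\label{thm:alphabet}
Let $|\Sigma|=s\ge2$ and $k,r\ge1$.
The least size $\delta$ of an alphabet over which some multiple context-free language represents $\MCF_{k,r}(\Sigma^*)$ satisfies
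\[ s^{3/2}\ \le\ \delta\ \le\ \min\bigl(s^2,\ s^{2-1/(2k)}+s\bigr). \]
For the context-free languages, $s^{3/2}\le\delta\le s^{3/2}+s$.
\end{thm}

\subsection{Related work}

The bracket alphabet of \cite{CSP} has size $O(s^{46})$, and quadratic size for linear grammars in double Greibach form.
Our upper bound is not a bound on brackets, since our language $D$ has larger fan-out.
The same paper proves a trade-off between the size of the alphabet and that of the automaton, whereas Proposition~\ref{prop:lower} holds however large the automaton is.
Its proof adapts the rectangle method of communication complexity \cite{KN}.
The rounding in Lemma~\ref{lem:assign} is a simple case of the method of Lenstra, Shmoys and Tardos \cite{LST}.

\section{Conclusion}\label{sec:concl}

At each fan-out and rank, one language and one letter-to-letter functor suffice for the representation theorem, and everything particular to a grammar can be placed in the automaton.
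Two quantitative questions remain open.
For $k\ge2$, we have not closed the gap between the exponents $3/2$ and $2-1/(2k)$.
For every $k$, we do not know the least alphabet when $D$ must itself have fan-out $k$ and rank $r$, as in Theorem~\ref{thm:main}.
Our results place it between $s^{3/2}$ and a polynomial in $s$ of degree $O(kr)$.

\end{document}
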